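\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\mathfrak D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\gd}{gd}

\begin{document}

\title[Negative spectrum of operators with $\delta'$-interactions]
{Optimal Bounds for the Negative Spectrum of One-Dimensional
Schr\"odinger Operators with $\delta'$-Interactions}
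\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional Schr\"odinger operator with $\delta'$-interactions is known
to have as many negative squares as it has negative strengths. We extend this
theorem to every energy. For arbitrary real strengths, the maximum over all
positions of the number of eigenvalues in $(-E,0)$ equals the largest number of
disjoint groups of consecutive strengths with sum less than $-2/\sqrt E$. For
finitely many interactions we find the range of each negative eigenvalue. We
also determine, up to a constant factor, the supremum of
$\sum|\lambda_j|^{-\gamma}$ for every positive $\gamma\ne1/2$. For
$\gamma=1/2$ we prove a bound with sharp constants in terms of the entropy of
the negative strengths.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a finite or infinite interval of integers and let
$\beta=\{\beta_k\}_{k\in I}\subset\R$. We study the formal expression
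\[
-\frac{\mathrm d^2}{\mathrm dx^2}
+\sum_{k\in I}\beta_k\langle\cdot,\delta_k'\rangle\delta_k'(x),
\qquad \delta_k(x):=\delta(x-x_k).
\]
The positions $X=\{x_k\}_{k\in I}$ run through the set $\cX$ of all strictly
increasing real sequences without finite accumulation points. Nothing else is
assumed about the distances $d_k:=x_{k+1}-x_k$. The corresponding operator
$L_{X,\beta}$ in $L^2(\R)$ acts as $-\mathrm d^2/\mathrm dx^2$ on
\[
\dom(L_{X,\beta})=\Bigl\{f\in W_2^2(\R\setminus X):
\begin{array}{c}f'(x_k+)=f'(x_k-),\\
f(x_k+)-f(x_k-)=\beta_kf'(x_k),\end{array}\ k\in I\Bigr\}.
\]
It is self-adjoint, and the compactly supported functions in its domain form a
core (see \cite{BSW} and \cite[Section 3]{EKMT}). A single interaction of
strength $-h<0$ produces one eigenvalue, namely $-4/h^2$ (see \cite{AGHH}).

Extending a result of Albeverio and Nizhnik \cite{AN}, Goloschapova and
Oridoroga \cite[Theorem 4.1]{GO} proved that
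\begin{equation}\label{GO}
\kappa_-(L_{X,\beta})=\kappa_-(\beta)
\end{equation}
when $\inf d_k>0$ and $\sup d_k<\infty$. Here $\kappa_-(L_{X,\beta})$ is the
dimension of the negative spectral subspace and $\kappa_-(\beta)$ is the number
of negative strengths. Further results of this kind are due to Kostenko and
Malamud \cite{KM10} and to Brasche and Nizhnik \cite{BN}. Eckhardt, Kostenko,
Malamud and Teschl \cite[Theorem 5.1]{EKMT} established \eqref{GO} for
interactions given by an arbitrary singular measure.

Equality \eqref{GO} does not locate the eigenvalues. Conditions for
semiboundedness and for discreteness of the spectrum can be found in
\cite{KM14,EKMT,EK21}. Eckhardt and Kostenko \cite{EK19,EK23} obtained
Lieb--Thirring bounds for indefinite strings, to which $\delta'$-interactions
reduce. These bounds depend on the positions. An optimization of the lowest
eigenvalue over the positions of attractive interactions is considered by
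Exner \cite{Ex}.

Here we ask what the strengths alone determine about the negative spectrum.
Call a finite set of consecutive indices a \emph{block}. Our main result
(Theorem \ref{main}) states that, for every real sequence $\beta$ and every
$E\in(0,\infty]$,
\begin{equation}\label{intro}
\max_{X\in\cX}\dim\ran E_{L_{X,\beta}}\bigl((-E,0)\bigr)
=\begin{array}{c}\text{the largest number of disjoint blocks $K$}\\
\text{such that }\sum_{k\in K}\beta_k<-2/\sqrt E.\end{array}
\end{equation}
For $E=\infty$ every $X$ is a maximizer, and \eqref{intro} becomes \eqref{GO}.
For finite $E$ it gives the best possible upper bound for each negative
eigenvalue. For finitely many interactions we find the best lower bounds as
well (Theorem \ref{range}).

We then estimate all the negative eigenvalues $\lambda_j$ together. For every
positive $\gamma\ne1/2$, the supremum of $\sum_j|\lambda_j|^{-\gamma}$ over the
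positions is comparable to the supremum of
$\sum_K(\sum_{k\in K}\beta_k)_-^{2\gamma}$ over families of disjoint blocks
(Theorem \ref{LT}). This is false for $\gamma=1/2$. With $b_k:=(\beta_k)_-$ and
$B:=\sum b_k$, we prove that
\[
\sum_j\frac1{\sqrt{|\lambda_j|}}\le\frac B2+\frac1{2\pi}\sum_kb_k\log\frac B{b_k},
\qquad \sum_j\frac1{|\lambda_j|}\le\frac{B^2}4,
\]
and that all three constants are sharp (Theorem \ref{ent}). For finitely many
attractive interactions, one explicit configuration attains the bounds for all
eigenvalues at once, up to a universal factor (Theorem \ref{attr}). This fails
for strengths of both signs (Remark \ref{nosim}). The main upper bounds also
hold for the singular measures of \cite{EKMT} (Corollary \ref{meas}).

We do not determine the best constants in Theorem \ref{LT} (see Remark
\ref{const}). For $\gamma=1/2$ our matching lower bound requires all strengths
to be negative.

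The proofs use several known ideas. The passage to a string is close to
\cite{KM10,EK21}. Applying a Lyapunov or Opial type inequality on nodal
intervals is a classical method; for coefficients of variable sign see
\cite{BH,FPS}. The proof of the entropy bound combines a low-energy trace
inequality, in the manner of \cite{EK19}, with the estimate of Boonserm and
Visser \cite{BV} for products of transfer matrices. We also use a density
argument of Eden and Foias \cite{EF} and the monotonicity lemma of Hundertmark,
Lieb and Thomas \cite{HLT}.

\medskip
\textbf{Notation.} We write $t_\pm:=\max\{\pm t,0\}$, and $E_T$ is the spectral
measure of $T=T^*$. The space $W_2^2(\R\setminus X)$ consists of the functions
$f\in L^2(\R)$ such that $f,f'$ are locally absolutely continuous off $X$ and
$f''\in L^2(\R)$. The compactly supported functions in $W_2^1(\R)$ form the
space $W^1_c$. For a quadratic form $q$, $\kappa_-(q)$ is the supremum of the
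dimensions of the subspaces on which $q$ is negative definite.

\section{Preliminaries}

\textbf{Counting functions.} It is convenient to parametrize negative energies
as $-4/h^2$, with the convention that $h=0$ corresponds to $-\infty$.

\begin{defn}
The \emph{depth} of a block $K\subset I$ is $b(K):=-\sum_{k\in K}\beta_k$. For
$h\ge0$, let $n_\beta(h)$ be the supremum of the cardinalities of families of
disjoint blocks of depth greater than $h$, and let
\[
N_X(h):=\dim\ran E_{L_{X,\beta}}\bigl((-4/h^2,0)\bigr).
\]
For $j\ge1$ put, with $\sup\emptyset:=0$,
\[
\ell_j=\ell_j(X):=\sup\{h:N_X(h)\ge j\},\qquad D_j:=\sup\{h:n_\beta(h)\ge j\}.
\]
\end{defn}

Thus $N_X(0)=\kappa_-(L_{X,\beta})$ and $n_\beta(0)=\kappa_-(\beta)$. The number
$D_j$ is the supremum of $\min_{i}b(K_i)_+$ over disjoint blocks
$K_1,\dots,K_j$. For $p>0$ we set
\begin{equation}\label{Sp}
S_p(X):=\sum_j\ell_j^p=p\int_0^\infty h^{p-1}N_X(h)\,dh .
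\end{equation}
If $N_X(h)<\infty$ for all $h>0$, in particular if $S_p(X)<\infty$, then the
negative spectrum consists of eigenvalues $0>\lambda_1\ge\lambda_2\ge\dots$,
numbered starting from zero energy. In this case
\[
\lambda_j=-4/\ell_j^2,\qquad S_p(X)=2^p\sum_j|\lambda_j|^{-p/2}.
\]

\medskip
\textbf{Reduction to a quadratic form.} For $h\ge0$ and $u\in W^1_c$ define
\[
q_h[u]:=\int_\R\Bigl(\frac{h^2}4|u'|^2+|u|^2\Bigr)dx+\sum_k\beta_k|u(x_k)|^2 .
\]

\begin{prop}\label{form}
For every $h\ge0$ we have $\kappa_-(q_h)-1\le N_X(h)\le\kappa_-(q_h)$. If there
are arbitrarily long intervals containing no point of negative strength, then
$N_X(h)=\kappa_-(q_h)$.
\end{prop}

\begin{proof}
Write $L=L_{X,\beta}$ and $\varphi(u):=\int u\,dx+\sum_k\beta_ku(x_k)$. The map
$f\mapsto u=f'$, with the derivative taken off $X$, is a bijection from the
compactly supported part of $\dom(L)$ onto $W^1_c\cap\ker\varphi$. Integration
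by parts gives
\[
q_h[u]=\frac{h^2}4\|Lf\|^2+(Lf,f)
=\int_\R\lambda\Bigl(1+\frac{h^2\lambda}4\Bigr)\,d(E_L(\lambda)f,f).
\]
By the spectral theorem, the last form has $N_X(h)$ negative squares on
$\dom(L)$. It is continuous in the graph norm, so it has the same number on a
core. Hence $N_X(h)=\kappa_-(q_h|_{\ker\varphi})$, and the first assertion
follows.

Now assume that the long intervals exist, and let $q_h$ be negative definite on
a finite-dimensional space $W\subset W^1_c$. Take an interval of length $R+2$
which contains no point of negative strength and is disjoint from the supports
of the functions in $W$. Let $\phi$ be the trapezoidal function on this
interval with height $1$ and slopes $\pm1$. Then $\varphi(\phi)\ge R$ and
$q_h[\phi]\le h^2/2+\varphi(\phi)$. So $w:=\phi/\varphi(\phi)$ satisfies
$q_h[w]\le h^2/(2R^2)+1/R$. The map $u\mapsto u-\varphi(u)w$ embeds $W$ into
$\ker\varphi$, and
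\[
q_h[u-\varphi(u)w]=q_h[u]+|\varphi(u)|^2q_h[w].
\]
This is negative definite on $W$ when $R$ is large.
\end{proof}

For $h>0$ the form $q_h$ corresponds to the equation
\begin{equation}\label{ode}
u''=\frac4{h^2}\,u\ \text{ off }X,\qquad u\in C(\R),\qquad
u'(x_k+)-u'(x_k-)=\frac{4\beta_k}{h^2}\,u(x_k).
\end{equation}

\medskip
\textbf{Nodal intervals and a Lyapunov type estimate.}

\begin{lem}\label{nodal}
Let $h>0$ and let $m\le N_X(h)$ be a positive integer. Then there are disjoint
bounded open intervals $J_1,\dots,J_m$ and real functions $u_i\in W^1_c$ such
that $u_i$ vanishes off $J_i$ and $q_h[u_i]<0$.
\end{lem}

\begin{proof}
By Proposition \ref{form}, the Dirichlet operator generated by $q_h$ on a
sufficiently large bounded interval has a negative $m$-th eigenvalue $\mu$.
This is a Sturm--Liouville operator with finitely many $\delta$-potentials.
Sturm's oscillation theorem holds for it with the usual proof, since each jump
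acts on the Pr\"ufer angle as an increasing homeomorphism fixing $\pi\Z$. So
the $m$-th eigenfunction has $m$ nodal intervals $J_i$. Its restrictions $u_i$
to them, extended by zero, satisfy $q_h[u_i]=\mu\|u_i\|^2<0$.
\end{proof}

For a bounded open interval $J$, let $\omega(J)$ be the maximum of $b(K)_+$
over the blocks $K$ whose points all lie in $J$. If there is no such block, put
$\omega(J):=0$.

\begin{lem}\label{lyap}
If a real function $u\in W^1_c$ vanishes off $J$, then
\[
-\sum_k\beta_ku(x_k)^2\le\omega(J)\int_\R|uu'|\,dx .
\]
\end{lem}

\begin{proof}
Put $P(x):=\sum_{x_k\in J,\,x_k\le x}\beta_k$, $M(x):=\max_{t\le x}P(t)$ and
$g:=M-P$. Then $0\le g\le\omega(J)$, and $M$ is nondecreasing. Therefore
\[
-\int u^2\,dP\le\int u^2\,dg=-\int\bigl(2g-\omega(J)\bigr)uu'\,dx
\le\omega(J)\int|uu'|\,dx.\qedhere
\]
\end{proof}

\textbf{Finitely many interactions.} Let $I=\{1,\dots,n\}$. Then $q_h$ extends
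by continuity to $W_2^1(\R)$ and $N_X(h)=\kappa_-(q_h)\le n$. The negative
eigenvalues are simple. If $f$ is an eigenfunction for $-4/h^2$, then $u=f'$ is
a solution of \eqref{ode} in $W_2^1(\R)$, and $q_h[u]=0$. We shall also use the
following consequence of integration by parts.
\begin{equation}\label{cut}
\parbox{0.82\textwidth}{Restrict a nonzero real solution of \eqref{ode} to the
interval between two of its zeros, and extend it by zero. The resulting
function $v$ satisfies $q_h[v]=0$, and hence $q_{h'}[v]<0$ for $h'<h$. If the
solution decays at $-\infty$, then $-\infty$ may serve as one of the zeros.}
\end{equation}

Put $G_h:=\bigl(e^{-2|x_i-x_k|/h}\bigr)_{i,k=1}^n$, and let
$\mu_1(h)\ge\dots\ge\mu_n(h)$ be the eigenvalues of the Birman--Schwinger
matrix $A_h:=-G_h^{1/2}\diag(\beta)G_h^{1/2}$.

\begin{lem}\label{BS}
For $j\le n$ and $h>0$ we have $\sgn(\ell_j-h)=\sgn(\mu_j(h)-h)$. In
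particular, $\ell_j$ depends continuously on $X$.

Let $\cP$ be a partition of $I$ into blocks. If $d_k\to0$ inside the blocks and
$d_k\to\infty$ between them, then $(\ell_1,\dots,\ell_n)$ tends to the
decreasing rearrangement of $\{b(K)_+\}_{K\in\cP}$, completed by zeros.
\end{lem}

\begin{proof}
The space $W^1_2(\R)$ with squared norm $\int(\frac{h^2}4|u'|^2+|u|^2)\,dx$ has
the reproducing kernel $h^{-1}e^{-2|x-y|/h}$. So the evaluation map
$\Gamma u:=(u(x_k))_k$ satisfies $\Gamma\Gamma^*=G_h/h$, and $q_h$ is the form
of $1+\Gamma^*\diag(\beta)\Gamma$. Consequently, $q_h$ is negative definite on
some $j$-dimensional subspace if and only if $\mu_j(h)>h$, and nonpositive on
one if and only if $\mu_j(h)\ge h$.

The first fact shows that $\ell_j>h$ is equivalent to $\mu_j(h)>h$. If
$\mu_j(h)\ge h$, the second gives $N_X(h')\ge j$ for $h'<h$, so $\ell_j\ge h$.
If $\mu_j(h)<h$, then $\mu_j(h')<h'$ for some $h'<h$, so $\ell_j<h$. This
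proves the equality of signs.

In the limit described, $G_h\to\bigoplus_K|K|\Pi_K$, where $\Pi_K$ is the
orthogonal projection onto the constant vectors on $K$. Hence
$A_h\to\bigoplus_Kb(K)\Pi_K$ for each $h>0$, and the equality of signs gives the
last assertion.
\end{proof}

\section{Operators with $\delta'$-interactions of arbitrary signs}

\subsection{The case of an arbitrary discrete set}

We begin with the extension of \eqref{GO} to all energies.

\begin{thm}\label{main}
For every real sequence $\beta$ and every $h\ge0$,
\[
\max_{X\in\cX}N_X(h)=n_\beta(h).
\]
For $h=0$ the maximum is attained at every $X\in\cX$.
\end{thm}

\begin{proof}
\textbf{(a)} Let $h>0$ and $m\le N_X(h)$, and take $J_i$, $u_i$ from Lemma
\ref{nodal}. By Lemma \ref{lyap},
\[
h\int|u_iu_i'|\,dx\le\int\Bigl(\frac{h^2}4u_i'^2+u_i^2\Bigr)dx
<-\sum_k\beta_ku_i(x_k)^2\le\omega(J_i)\int|u_iu_i'|\,dx .
\]
Thus each $J_i$ contains a block of depth greater than $h$. These blocks are
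disjoint, so $N_X(h)\le n_\beta(h)$.

\textbf{(b)} Let $\{K_i\}$ be a finite or infinite family of disjoint blocks,
and let $0<t_i<b(K_i)$. We construct $X\in\cX$ such that
\begin{equation}\label{real}
N_X(h)\ge\#\{i:t_i\ge h\}\qquad\text{for all }h>0 .
\end{equation}
For $u=e^{-2|x|/t}$ one has $\int(\frac{t^2}4u'^2+u^2)\,dx=t$. By
approximation, there is a real $u_i\in W^1_c$ which equals $1$ on some interval
$[-\varepsilon_i,\varepsilon_i]$, is supported in some $(-R_i,R_i)$, and
satisfies
\[
\int\Bigl(\frac{t_i^2}4u_i'^2+u_i^2\Bigr)dx<b(K_i).
\]
Choose the distances inside $K_i$ with sum at most $\varepsilon_i$. Choose all
other distances so that $d_k\ge|k|+1$, and so that $d_k\ge2R_i$ whenever
exactly one of $k,k+1$ belongs to $K_i$. This defines $X\in\cX$, and
$\R\setminus X$ contains arbitrarily long intervals.

Translate $u_i$ to the first point of $K_i$. The translates have disjoint
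supports. The $i$-th one equals $1$ at the points of $K_i$ and vanishes at the
other points of $X$, so $q_h$ is negative on it for $h\le t_i$. Now
\eqref{real} follows from Proposition \ref{form}.

\textbf{(c)} Let $h>0$. There is a family of $n_\beta(h)$ disjoint blocks of
depth greater than $h$. When $n_\beta(h)=\infty$ it is built inductively,
because a set of $r$ indices meets at most $r$ members of any disjoint family.
Step (b) with $t_i=h$ gives an $X$ with $N_X(h)\ge n_\beta(h)$.

\textbf{(d)} The case $h=0$ is the known equality \eqref{GO}; we include the
short argument. The form $q_0$ is negative on narrow bumps at the points of
negative strength, and nonnegative on the functions vanishing at these points.
Hence $\kappa_-(q_0)=\kappa_-(\beta)$. If this number is infinite, apply the
first assertion of Proposition \ref{form}. If it is finite, apply the second.
\end{proof}

\begin{cor}\label{sup}
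For every $j$ we have $\sup_{X\in\cX}\ell_j(X)=D_j$. The negative spectrum of
$L_{X,\beta}$ is discrete and separated from zero for all $X\in\cX$ if and only
if $n_\beta(h)<\infty$ for all $h>0$. In that case the $j$-th negative
eigenvalue, when it exists, satisfies $\lambda_j\le-4/D_j^2$, and this bound is
optimal.
\end{cor}

Next we treat sums over the negative spectrum. For $p>0$ put
\[
V_p(\beta):=\sup\Bigl\{\sum_{i=1}^mb(K_i)_+^p:\
m\ge1,\ K_1,\dots,K_m\text{ disjoint blocks}\Bigr\}.
\]
For $p\le1$, subadditivity of $t^p$ gives $V_p(\beta)=\sum_k(\beta_k)_-^p$. For
$p>1$, the quantity $V_p(\beta)$ also reflects cancellation between strengths
of opposite signs.

\begin{thm}\label{LT}
For every real sequence $\beta$ and every $p>0$ with $p\ne1$,
\[
V_p(\beta)\le\sup_{X\in\cX}S_p(X)\le C_pV_p(\beta).
\]
One can take $C_p=(1-p)^{-1}$ for $p<1$ and $C_p=3\cdot8^p/(1-2^{1-p})$ for
$p>1$.
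\end{thm}

\begin{proof}
\textbf{(a)} By \eqref{Sp}, the configuration in \eqref{real} has
$S_p(X)\ge\sum_it_i^p$. Letting $t_i\uparrow b(K_i)$ gives the lower bound.

\textbf{(b)} Let $p<1$ and $b_k:=(\beta_k)_-$. A block of depth greater than
$h$ contributes at least $1$ to $\sum_k\min\{1,b_k/h\}$. So Theorem \ref{main}
gives
\[
S_p(X)\le\sum_kp\int_0^\infty h^{p-1}\min\{1,b_k/h\}\,dh=\frac1{1-p}\sum_kb_k^p .
\]

\textbf{(c)} For $p>1$ we first localize the functions of Lemma \ref{nodal}.
Let a real function $u\in W^1_c$ vanish off a bounded open interval $J'$, and
let $q_h[u]<0$. We claim that $J'$ contains an open interval $J$ with
\begin{equation}\label{loc}
|J|<2h,\qquad h^2<|J|\,\omega(J).
\end{equation}
Let $\chi(x):=\cos(2x/h)$ for $|x|\le\pi h/4$ and $\chi(x):=0$ otherwise. Put
$v_t(x):=\chi(x-t)u(x)$. Since $\int\chi\chi'\,dx=0$ and
$\frac{h^2}4\|\chi'\|^2=\|\chi\|^2$, we have
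\[
\int_\R\Bigl(\frac{h^2}4\|v_t'\|^2+\sum_k\beta_kv_t(x_k)^2\Bigr)dt
=\|\chi\|^2q_h[u]<0 .
\]
Fix $t$ at which the integrand is negative, and put
$J:=J'\cap(t-\frac{\pi h}4,t+\frac{\pi h}4)$. Opial's inequality \cite{Ol}
states that $\int|vv'|\,dx\le\frac{|J|}4\|v'\|^2$ for $v\in W^1_c$ vanishing
off $J$. Together with Lemma \ref{lyap} it gives
$\frac{h^2}4\|v_t'\|^2<\omega(J)\frac{|J|}4\|v_t'\|^2$, which proves
\eqref{loc}.

\textbf{(d)} Let $p>1$, and let $h$ run through the integer powers of $2$.
Choose integers $0\le m_h\le N_X(h)$, only finitely many of them nonzero. By
Lemma \ref{nodal} and step (c), for each $h$ there is a family $\mathcal F_h$
of $m_h$ disjoint intervals satisfying \eqref{loc}. Each $J\in\mathcal F_h$ has
$\omega(J)/|J|>1/4$. Define its \emph{class} as the integer $s\ge0$ such that
\[
4^{s-1}<\omega(J)/|J|\le4^s .
\]
Then \eqref{loc} gives $|J|>2^{-s}h$.

Fix $s$. Go through the intervals of class $s$ from all the families in order
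of decreasing length, and select each one that is disjoint from those already
selected. We get disjoint intervals $J_1,J_2,\dots$. Every interval $J$ of
class $s$ can be assigned to some $J_i$ which meets it and has $|J_i|\ge|J|$.
Put
\[
H_i:=2^s|J_i|<2^{2-s}\omega(J_i).
\]
The members of $\mathcal F_h$ assigned to $J_i$ are disjoint, are longer than
$2^{-s}h$, and lie in an interval of length $3|J_i|$. So there are at most
$3H_i/h$ of them, and there are none unless $h<H_i$. Hence class $s$
contributes to $\sum_hh^pm_h$ at most
\[
\sum_i3H_i\sum_{h<H_i}h^{p-1}\le\frac{3}{1-2^{1-p}}\sum_iH_i^p
\le\frac{3\cdot2^{(2-s)p}}{1-2^{1-p}}\,V_p(\beta).
\]
Sum over $s\ge0$ and let $m_h\uparrow N_X(h)$. Since $N_X$ is nonincreasing,
\eqref{Sp} yields
\[
S_p(X)\le(2^p-1)\sum_hh^pN_X(h)
\le\frac{3\cdot4^p\,(2^p-1)}{(1-2^{1-p})(1-2^{-p})}\,V_p(\beta)=C_pV_p(\beta).
\qedhere
\]
\end{proof}

\subsection{The case of a finite set}

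Let $I=\{1,\dots,n\}$ and put
\[
D_*:=\min_{\cP}\max_{K\in\cP}b(K)_+,
\]
where $\cP$ runs through the partitions of $I$ into blocks.

\begin{thm}\label{range}
The set $\{\ell_j(X):X\in\cX\}$ is an interval. Its closure is $[D_*,D_1]$ for
$j=1$ and $[0,D_j]$ for $j\ge2$.
\end{thm}

\begin{proof}
\textbf{(a)} The set is an interval because $\ell_j$ is continuous and $\cX$ is
connected. Its supremum is $D_j$ by Corollary \ref{sup}. Lemma \ref{BS} with
$\cP=\{I\}$ gives $\inf\ell_j=0$ for $j\ge2$. With a minimizing partition it
gives $\inf\ell_1\le D_*$.

\textbf{(b)} It remains to show that $h>\ell_1(X)$ implies $h\ge D_*$. For such
$h$, the solution $u$ of \eqref{ode} which equals $e^{2x/h}$ for $x<x_1$ has no
zeros, by \eqref{cut}. Put $z:=hu'/(2u)$. Then
\[
z'=\frac2h(1-z^2)\ \text{ off }X,\qquad z(x_k+)-z(x_k-)=\frac{2\beta_k}h .
\]
Moreover $z(x_1-)=1$, and $z(x_n+)\ge-1$ because $u$ does not vanish to the
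right of $x_n$.

On each gap $(x_k,x_{k+1})$, either $|z|\le1$ throughout, or $|z|>1$ throughout
and $z$ decreases. Cut $I$ at the gaps of the first kind. Every block
$K=\{r,\dots,s\}$ of the resulting partition satisfies
\[
-2\le z(x_s+)-z(x_r-)\le-\frac2h\,b(K).
\]
Hence $b(K)\le h$ for all these blocks, and $D_*\le h$.
\end{proof}

For example, let $\beta=(-2,1,-2)$. Then $D_1=3$ and $D_*=D_2=2$. Up to
endpoints, $\lambda_1$ sweeps the interval $(-1,-4/9)$ and $\lambda_2$ sweeps
$(-\infty,-1)$.

The next two examples show that two natural strengthenings of our results are
false.

\begin{rem}\label{nosim}
There is no $c>0$ such that every finite $\beta$ admits an $X$ with
$\ell_j(X)\ge cD_j$ for all $j$. Start from the single strength $-1$ and apply
the substitution $t\mapsto(\frac t2,\frac t2,-\frac t2,\frac t2)$ $m$ times.
For each $i\le m$ the resulting sequence splits into $4^i$ blocks of generation
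$i$. They have depth $\pm2^{-i}$, and at least half of the depths are positive.
Hence
\[
\sum_jD_j^2=\int_0^\infty2h\,n_\beta(h)\,dh\ge3m/8 .
\]
A block of $r$ indices is a disjoint union of at most six blocks of each
generation $i$ with $4^{m-i}\le r$. So its depth is at most $12\sqrt{r/4^m}$,
and $V_2(\beta)\le144$. By Theorem \ref{LT}, $\sum_j\ell_j^2$ is bounded
uniformly in $m$ and $X$.
\end{rem}

\begin{rem}\label{const}
Theorem \ref{LT} does not hold with $C_p=1$ when $1<p<1+\sqrt2$. For small
$\eta>0$ put $\delta:=\eta^p$, $t:=\eta^{(p+1)/2}$, $d:=t^3/\eta^2$, and take
\[
\beta=(-1,\,\eta,\,-\eta-\delta),\qquad X=\{0,\,3t,\,3t+d\}.
\]
Then $V_p(\beta)=(1+\delta)^p$. For $h\ge1/2$ we have
$q_h[e^{-2|x|/h}]\le h-1-\delta+O(\eta d+\delta t)$, so
$\ell_1\ge1+\delta-O(\eta^{(3p+1)/2})$.

The form $q_t$ is negative on the tent function over $[-t,t]$. Let $v$ be the
piecewise linear function supported in $[2t,4t+d]$ with values $1$ and
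$1+4t/\eta$ at the nodes $3t$ and $3t+d$. Then
$q_t[v]\le(\frac76+4-8+o(1))\,t<0$. Hence $\ell_2\ge t$ and
\[
S_p(X)-V_p(\beta)\ge\eta^{p(p+1)/2}-O(\eta^{(3p+1)/2}).
\]
This is positive for small $\eta$, since $p^2-2p-1<0$. We do not know whether
$C_p=1$ is admissible for $p\ge1+\sqrt2$.
\end{rem}

\section{Operators with attractive $\delta'$-interactions}

We now obtain sharp constants and treat the exponent $p=1$. Put
\[
b_k:=(\beta_k)_-,\qquad B:=\sum_kb_k,\qquad
\Ent(\beta):=\sum_{b_k>0}b_k\log\frac B{b_k}.
\]

\begin{thm}\label{ent}
Let $\beta$ be a real sequence with $B<\infty$. Then, for all $X\in\cX$,
\begin{equation}\label{up}
S_1(X)\le\frac1\pi\Ent(\beta)+B,\qquad S_p(X)\le B^p\quad(p\ge2).
\end{equation}
If all strengths are negative, then also
\begin{equation}\label{low}
\sup_{X\in\cX}S_1(X)\ge\frac1\pi\Ent(\beta)-\frac B6,\qquad
\sup_{X\in\cX}S_p(X)=B^p\quad(p\ge2).
\end{equation}
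\end{thm}

A single interaction gives equality in \eqref{up}. For $n$ equal negative
strengths $\Ent(\beta)=B\log n$. Hence \eqref{low} shows that $1/\pi$ cannot be
lowered, whatever coefficient is put in front of $B$. Since $V_1(\beta)=B$, it
also shows that Theorem \ref{LT} fails for $p=1$.

\begin{proof}
\textbf{(a)} We reduce \eqref{up} to finitely many negative strengths. For a
finite set $F\subset\{k:\beta_k<0\}$, let $q_h^F$ and $N^F$ correspond to the
operator which retains only the interactions in $F$. We have
$q_h[u]\ge q^F_h[u]$ as soon as $F$ contains all points of negative strength in
the support of $u$. So $N_X\le\sup_FN^F$ by Proposition \ref{form}. The function
$N^F$ increases with $F$, and so do the corresponding values of $B$ and $\Ent$.
The reduction follows from \eqref{Sp} by monotone convergence.

In steps (b)--(e) we take $I=\{1,\dots,n\}$ and $\beta_k=-b_k<0$.

\textbf{(b)} We prove the second inequality in \eqref{up}, using the density
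argument of \cite{EF}. Let $f_j$ be real eigenfunctions for $\lambda_j$ and put
$u_j:=f_j'$. The functions $u_j'=-\lambda_jf_j$ are orthogonal, and we normalize
them in $L^2(\R)$. Put $\rho:=\sum_ju_j^2$ and $R^2:=\int\rho\,dx$.

Fix $x$ with $\rho(x)>0$ and let $v:=\rho(x)^{-1/2}\sum_ju_j(x)u_j$. Then
$\|v'\|=1$ and $v^2\le\rho$, so $\rho(x)=v(x)^2\le\|v\|\,\|v'\|\le R$. Summing
the identities $q_{\ell_j}[u_j]=0$ gives
\[
\frac14\sum_j\ell_j^2=\sum_kb_k\rho(x_k)-R^2\le BR-R^2\le\frac{B^2}4 .
\]
For $p\ge2$ it follows that $S_p\le S_2^{p/2}\le B^p$.

\textbf{(c)} We prove the first inequality in \eqref{up}. Put $\zeta=1/h$ and
let $u$ be the solution of \eqref{ode} which equals $e^{2\zeta x}$ for $x<x_1$.
On the gap to the right of $x_k$ write $u=a_ke^{2\zeta x}+c_ke^{-2\zeta x}$.
Then $(a_0,c_0)=(1,0)$ and
\begin{equation}\label{transfer}
\binom{a_k}{c_k}=
\begin{pmatrix}1-\zeta b_k&-\zeta b_ke^{-4\zeta x_k}\\
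\zeta b_ke^{4\zeta x_k}&1+\zeta b_k\end{pmatrix}\binom{a_{k-1}}{c_{k-1}} .
\end{equation}
By induction, $a_k$ and $c_ke^{-4\zeta x_k}$ are polynomials in $\zeta$ and the
functions $e^{-4\zeta d_i}$. Thus $a:=a_n$ is a real entire function of $\zeta$
with polynomial growth in $\operatorname{Re}\zeta\ge0$. It satisfies
$a(\zeta)=1-B\zeta+O(\zeta^2)$ and vanishes at the distinct points
$1/\ell_1,\dots,1/\ell_n$.

For $\zeta=it$, $t>0$, the matrices in \eqref{transfer} belong to $SU(1,1)$.
Hence $|a_k|=\cosh\sigma_k$ and $|c_k|=\sinh\sigma_k$ with $\sigma_k\ge0$. As in
\cite{BV}, the triangle inequality gives
$\sigma_k\le\sigma_{k-1}+\arsinh(tb_k)$. By subadditivity,
$\sum_k\arsinh(tb_k)\ge\arsinh(tB)$. Since $\log\cosh$ is increasing and
$1$-Lipschitz on $[0,\infty)$, we obtain
\[
0\le\log|a(it)|\le\frac12\log(1+t^2B^2)+\sum_k\arsinh(tb_k)-\arsinh(tB).
\]
Put $\psi(t):=t^{-1}\arsinh t$, so that $\psi(0+)=1$ and $\psi(\infty)=0$.
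Frullani's formula yields
\begin{equation}\label{frul}
\int_0^\infty\frac{\log|a(it)|}{t^2}\,dt
\le\frac{\pi B}2+\sum_kb_k\int_0^\infty\frac{\psi(tb_k)-\psi(tB)}t\,dt
=\frac{\pi B}2+\Ent(\beta).
\end{equation}

The function
\[
g(\zeta):=a(\zeta)\prod_{j=1}^n\frac{1+\ell_j\zeta}{1-\ell_j\zeta}
\]
is analytic and of polynomial growth in the closed right half-plane, and
$|g|=|a|$ on the imaginary axis. So $\log|g|$ is majorized by the Poisson
integral of its boundary values. For $s>0$ this gives
\[
\frac{\log|g(s)|}s\le\frac2\pi\int_0^\infty\frac{\log|a(it)|}{s^2+t^2}\,dt
\le B+\frac2\pi\Ent(\beta),
\]
where we used \eqref{frul}. As $s\downarrow0$ the left-hand side tends to
$2S_1(X)-B$. This proves \eqref{up}.

\textbf{(d)} For the lower bound we use the configuration $X^\circ$ with
\begin{equation}\label{Xo}
d_k=(b_k+b_{k+1})/4 .
\end{equation}
Its cells $\Delta_k:=[x_k-b_k/4,\,x_k+b_k/4]$ are adjacent. For a nonzero real
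solution $u$ of \eqref{ode}, put $w:=hu'/2$ and $Z:=w+iu=|Z|e^{i\theta}$. The
Pr\"ufer angle $\theta$ satisfies $\theta'=\frac2h\cos2\theta$ off $X$, and at
each $x_k$ it stays in the same interval $[m\pi,(m+1)\pi)$. It crosses $\pi\Z$
only upwards, and it does so exactly at the zeros of $u$. We claim that
\begin{equation}\label{rot}
\text{across $\Delta_k$ the angle $\theta$ increases by at least }\gd(b_k/h),
\end{equation}
where $\gd y:=\arctan\sinh y$.

Put $y:=b_k/h$ and $\tau:=y\cosh y-\sinh y\ge0$. Half of the cell acts on
$(u,w)^\top$ by the matrix
$C=\left(\begin{smallmatrix}\cosh(y/2)&\sinh(y/2)\\
\sinh(y/2)&\cosh(y/2)\end{smallmatrix}\right)$. So the whole cell acts by
\[
C\begin{pmatrix}1&0\\-2y&1\end{pmatrix}C
=\begin{pmatrix}\cosh y-y\sinh y&y-\tau\\-y-\tau&\cosh y-y\sinh y\end{pmatrix}.
\]
In terms of $Z$, this is the map $Z\mapsto\alpha Z-i\tau\overline Z$ with
\[
\alpha=\cosh y-y\sinh y+iy=\frac{1+i\sinh y}{\cosh y}\,(1+i\tau)
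=e^{i\gd y}(1+i\tau).
\]
Thus $Z$ is multiplied by $e^{i\gd y}(1+i\tau+\tau\xi)$, where $|\xi|=1$. The
last factor either equals $1$ or lies in the open upper half-plane. So it has a
continuous argument with values in $[0,\pi)$. For a fixed initial angle, the
increment of $\theta$ is continuous in $y$ and vanishes at $y=0$. It therefore
equals $\gd y$ plus this argument, which proves \eqref{rot}.

\textbf{(e)} Apply \eqref{rot} to the solution which equals $e^{2x/h}$ for
$x<x_1$. Its angle starts at $\pi/4$, so at the right end of $\Delta_n$ it has a
value $\theta_*\ge\pi/4+\sum_k\gd(b_k/h)$. Define the integer $m$ by
$m\pi-\pi/4<\theta_*\le m\pi+3\pi/4$. The equation $\theta'=\frac2h\cos2\theta$
shows that $\theta$ eventually exceeds $m\pi$. Hence $u$ has at least $m$ zeros,
and $N_{X^\circ}(h')\ge m$ for $h'<h$ by \eqref{cut}. Let $h\downarrow h'$, use
$\gd y\ge\arctan y$, and rename $h'$ as $h$. We get
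\[
N_{X^\circ}(h)\ge\frac1\pi\sum_k\arctan\frac{b_k}h-\frac12,\qquad h>0 .
\]
For $b,H>0$ we have
\[
\int_0^H\arctan\frac bh\,dh=H\arctan\frac bH+\frac b2\log\Bigl(1+\frac{H^2}{b^2}\Bigr)
\ge b\Bigl(1+\log\frac Hb\Bigr),
\]
because $t^{-1}\arctan t+\frac12\log(1+t^2)$ increases from the value $1$ at
$t=0$. Integrating over $(0,H)$ with $H=2B/\pi$ gives
\[
S_1(X^\circ)\ge\frac1\pi\Ent(\beta)-\frac B\pi\log\frac\pi2
\ge\frac1\pi\Ent(\beta)-\frac B6 .
\]

\textbf{(f)} Finally, let $I$ be arbitrary and let all strengths be negative.
Place the points of a block $F$ according to \eqref{Xo}, and take $d_k=|k|+1$
for the other distances. Then $q_h\le q_h^F$, so $N_X\ge N^F$ by Proposition
\ref{form}. Step (e) and the limit $F\uparrow I$ give the first formula in
\eqref{low}. The second follows from \eqref{up} and the lower bound in Theorem
\ref{LT}, since $V_p(\beta)=B^p$ in this case.
\end{proof}

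In contrast to Remark \ref{nosim}, for attractive interactions the bounds of
Theorem \ref{main} can be attained simultaneously, up to a universal factor. We
also find the infimum of $S_p$ for every $p$.

\begin{thm}\label{attr}
Let $I=\{1,\dots,n\}$ and $\beta_k=-b_k<0$. Let $b_1^*\ge\dots\ge b_n^*$ be the
decreasing rearrangement of $\{b_k\}$.
\begin{itemize}
\item[(i)] The configuration \eqref{Xo} satisfies $D_j/5\le\ell_j(X^\circ)\le D_j$
for all $j$. No choice of configurations achieves this for all such $\beta$
with a number less than $\pi$ in place of $5$.
\item[(ii)] For all $X\in\cX$ and $m\le n$ we have
$\ell_1+\dots+\ell_m\ge b_1^*+\dots+b_m^*$. Moreover,
\[
\inf_{X\in\cX}S_p(X)=B^p\quad(0<p\le1),\qquad
\inf_{X\in\cX}S_p(X)=\sum_kb_k^p\quad(p\ge1).
\]
\item[(iii)] If $n\ge2$ and $0<p<2$, then $\sup_{X\in\cX}S_p(X)>B^p$. Thus the
range $p\ge2$ in \eqref{up} is optimal.
\end{itemize}
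\end{thm}

\begin{proof}
\textbf{(i)} Let $K$ be a block with $b(K)>5h$, and let $h'<h$. We find a
function supported in $\bigcup_{k\in K}\Delta_k$ on which $q_{h'}$ is negative.
If $b_k>2h$ for some $k\in K$, take the tent function of height $1$ over
$\Delta_k$. On it $q_h$ equals $2h^2/b_k-5b_k/6<0$.

Otherwise, concavity of $\gd$ and the inequality $\gd2>1.3$ give
\[
\sum_{k\in K}\gd(b_k/h)\ge\tfrac52\gd2>\pi .
\]
By \eqref{rot}, a solution which vanishes at the left end of
$\bigcup_{k\in K}\Delta_k$ has a second zero in this interval, and \eqref{cut}
provides the function.

Hence $N_{X^\circ}(h')\ge n_\beta(5h)$, so $\ell_j(X^\circ)\ge D_j/5$. For the
last assertion take all $b_k=1$. Then
$\sum_jD_j=\sum_j\lfloor n/j\rfloor=n\log n+O(n)$, while
$S_1(X)\le\frac1\pi n\log n+n$ by \eqref{up}.

\textbf{(ii)} The numbers $\mu_j(h)$ are also the eigenvalues of the matrix
$(\sqrt{b_ib_k}\,e^{-2|x_i-x_k|/h})_{i,k}$, whose diagonal is $\{b_k\}$. So
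$\Sigma_m(h):=\mu_1(h)+\dots+\mu_m(h)\ge b_1^*+\dots+b_m^*$. The monotonicity
lemma of Hundertmark, Lieb and Thomas states that $\Sigma_m(h)$ is
nondecreasing in $h$ (see \cite[Lemma 4]{HLT} and the matrix case in its
proof). By Lemma \ref{BS}, $\ell_j=\mu_j(\ell_j)$. Therefore
\[
\Sigma_m(\ell_m)+\ell_{m+1}\ge\Sigma_m(\ell_{m+1})+\mu_{m+1}(\ell_{m+1})
=\Sigma_{m+1}(\ell_{m+1}).
\]
Induction gives $\ell_1+\dots+\ell_m\ge\Sigma_m(\ell_m)$, which proves the first
assertion.

For $p\ge1$ this weak majorization implies $S_p\ge\sum b_k^p$. For $p\le1$ it
implies $S_p\ge S_1^p\ge B^p$. Both values are approached in Lemma \ref{BS}, by
the partition into single points and by $\cP=\{I\}$, respectively.

\textbf{(iii)} Take $x_k=k\varepsilon$ with small $\varepsilon>0$. Testing the
matrix in (ii) on the vector $(\sqrt{b_k/B})_k$ gives
$\ell_1=\mu_1(\ell_1)\ge Be^{-2n\varepsilon/\ell_1}$. Since $\ell_1\ge b_1^*$,
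we get $\ell_1\ge B-O(\varepsilon)$. On the tent function of height $1$ over
$[x_k-\varepsilon/2,x_k+\varepsilon/2]$ the form $q_h$ equals
$h^2/\varepsilon+\varepsilon/3-b_k$. Using $k=1,2$ we obtain
$\ell_2\ge c\sqrt\varepsilon$ with $c>0$. Hence
$S_p(X)\ge B^p-O(\varepsilon)+c^p\varepsilon^{p/2}>B^p$.
\end{proof}

We conclude with the setting of \cite{EKMT}. Let $\nu$ be a locally finite real
Borel measure on $\R$ which is singular with respect to Lebesgue measure. The
operator $L_\nu$ is defined on those $f\in L^2(\R)$ for which
$df=u\,(dx+d\nu)$ with $u$ locally absolutely continuous and $u'\in L^2(\R)$. It
acts by $L_\nu f=-u'$. It is self-adjoint, and the compactly supported
functions in its domain form a core \cite[Section 3]{EKMT}. Define $N(h)$ and
$S_p$ for $L_\nu$ as before. Define $n_\nu(h)$ and $V_p(\nu)$ with bounded
intervals $J$ in place of blocks and $-\nu(J)$ in place of the depth.

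\begin{cor}\label{meas}
For the operator $L_\nu$ we have $N(h)\le n_\nu(h)$ for $h\ge0$, and
$S_p\le C_pV_p(\nu)$ for $p\ne1$. If the negative part of $\nu$ has finite total
mass $B$, then the negative spectrum is discrete and
\[
\lambda_j\le-\frac{4j^2}{B^2},\qquad\sum_j\frac1{|\lambda_j|}\le\frac{B^2}4 .
\]
\end{cor}

\begin{proof}
Replace the sum in $q_h$ by $\int|u|^2d\nu$. The first paragraph of the proof of
Proposition \ref{form} then gives $N(h)\le\kappa_-(q_h)$.

Split $[-m,m)$ into half-open intervals $J$ of length $1/m$, and put
$\nu_m:=\sum_J\nu(J)\delta_{x_J}$ with $x_J\in J$. Then
$\int|u|^2d\nu_m\to\int|u|^2d\nu$ for all $u\in W^1_c$. So a finite-dimensional
negative subspace for $\nu$ is negative for $\nu_m$ when $m$ is large. Hence
$N(h)\le\liminf_mN^{(m)}(h)$, where $N^{(m)}$ corresponds to $\nu_m$.

Disjoint blocks for $\nu_m$ correspond to disjoint intervals for $\nu$, and the
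negative part of $\nu_m$ has mass at most $B$. The assertions now follow from
Theorems \ref{main}, \ref{LT} and \ref{ent}, Fatou's lemma, and the inequality
$n_\nu(h)\le B/h$.
\end{proof}

\end{document}
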